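\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\EMDL}{\mathcal{EMDL}}
\newcommand{\EMIL}{\mathcal{EMIL}}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
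\newcommand{\idis}{\varovee}
\newcommand{\red}{\sqsubseteq}
\newcommand{\md}{\mathrm{md}}

\title{The Expressive Power of Modal Logics\\ with Independence and Generalized Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the expressive power of extended modal independence logic, and of each of its extensions by generalized atoms. This answers a question posed by Hella, Luosto, Sano and Virtema in 2014. Besides bounded bisimulation, the characterization involves a restricted form of downward closure and a colouring condition on pairs of states. We also characterize every extension of modal logic with intuitionistic disjunction by generalized atoms, and we classify these logics completely: they correspond to the upward closed sets of pairs $(s,t)$ with $1\le s<t$. Finally we show that colourings cannot be avoided. The homomorphism order of finite graphs embeds into the logics between modal independence logic and its extension by intuitionistic disjunction, and closure conditions with boundedly many premises cannot characterize modal independence logic.
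\end{abstract}

\section{Introduction}

Independence is a basic notion in probability theory, database theory and cryptography. Like functional dependence, it is a property of a collection of observations and not of a single observation. Team semantics, which goes back to Hodges \cite{Hodges}, evaluates formulas on such collections. V\"a\"an\"anen \cite{Va07} used it to add dependence atoms to first-order logic, and Gr\"adel and V\"a\"an\"anen \cite{GV} added independence atoms in the same way. The expressive power of both logics is well understood. Among the properties of teams that hold in the empty team, independence logic defines those expressible in existential second-order logic \cite{Galliani}, and dependence logic defines those that are in addition downward closed \cite{KV}.

In modal logic a team is a set of states. Modal dependence logic was introduced in \cite{Va08}, and Ebbing et al.\ \cite{EHMMVV} defined its extended version $\EMDL$, in which the arguments of atoms are arbitrary formulas of basic modal logic $\ML$. Kontinen, M\"uller, Schnoor and Vollmer introduced modal independence logic \cite{MIL} and its extended version $\EMIL$ \cite{KMSV}. In this paper the arguments of atoms are always arbitrary $\ML$-formulas.

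Three characterizations of expressive power in this area are closest to our work. Hella, Luosto, Sano and Virtema \cite{HLSV} proved that $\EMDL$ is equivalent to $\ML(\idis)$, modal logic with intuitionistic disjunction. They also proved that both logics are characterized by downward closure together with closure under team $k$-bisimulation for some $k$. Hella and Stumpf \cite{HS} proved the corresponding theorem for inclusion atoms, with closure under unions in place of downward closure. Kontinen et al.\ \cite{KMSV} showed that with both inclusion atoms and $\idis$, no condition on non-empty teams remains except closure under team $k$-bisimulation.

The paper \cite{HLSV} ends by asking whether other modal logics with team semantics can be characterized in a similar way, and it singles out inclusion and independence. For independence the question has, to our knowledge, remained open. Independence atoms are neither downward closed nor closed under unions, and yet $\EMIL$ fails to define all properties closed under team $k$-bisimulation, even when $\idis$ is added \cite{KMSV}. Yang and V\"a\"an\"anen \cite{YV} met the same difficulty in propositional team logic, where independence is the case that their methods did not reach.

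In this paper we first answer the general question for all logics that contain $\idis$. Let $\cA$ be any set of generalized atoms with the empty team property. We associate with $\cA$ a set of pairs of natural numbers, its \emph{profile}, which records the sizes of teams at which downward closure fails. The profile determines which subteams of a team are its \emph{reducts}. We prove that $\ML(\cA,\idis)$ is characterized by the empty team property, closure under team $k$-bisimulation and closure under reducts. Moreover, two such logics compare in expressive power exactly as their profiles compare under inclusion. The characterizations of $\ML(\idis)$ in \cite{HLSV} and of inclusion atoms with $\idis$ in \cite{KMSV} are the cases of the least and the greatest profile.

Our main result is the characterization of $\EMIL$ itself, and more generally of $\ML(\cA)$ whenever $\cA$ contains the simplest independence atom. Exactly one further closure condition is needed, which we call the \emph{pair rule}. It forces a two-element team into a class when certain hypergraphs, obtained from larger teams of the class by taking successors, cannot be coloured. It follows that all conditional independence atoms are definable from unconditional independence between two formulas. It also follows that, in contrast to dependence atoms, independence atoms do not define $\idis$.

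Finally, we prove that a condition of this kind is necessary. Closure conditions with a bounded number of premises, which suffice in all three earlier theorems, cannot characterize $\EMIL$. Furthermore, the logics between $\EMIL$ and $\EMIL(\idis)$ contain a copy of the homomorphism order of finite graphs. Thus atoms give rise to only countably many logics when $\idis$ is present, but to continuum many when it is absent.

\section{Background}

In this section we define the logics that we study and fix our terminology on definability. We then reduce questions of definability to a single finite model.

\subsection{Modal logics with team semantics}

Throughout, $\Phi$ is a finite non-empty set of proposition symbols. The formulas of $\ML(\Phi)$ are built from literals $p,\lnot p$ with $\land,\lor,\Diamond,\Box$. For a fixed $p\in\Phi$ we put $\mathbf t:=p\lor\lnot p$ and $\mathbf f:=p\land\lnot p$. These serve as the empty conjunction and the empty disjunction.

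Let $K=(W,R,V)$ be a Kripke model. A \emph{team} of $K$ is a subset of $W$. We write $R[T]$ for the set of successors of states in $T$, and put $R^0[T]=T$ and $R^{j+1}[T]=R[R^j[T]]$. We abbreviate $R^j[\{w\}]$ by $R^j[w]$ and $T\setminus\{w\}$ by $T-w$. The notation $T[R]U$ means that $U\subseteq R[T]$ and every state in $T$ has a successor in $U$. If $\vec\alpha$ is an $n$-tuple of $\ML$-formulas, then $\vec\alpha(w)\in\{0,1\}^n$ is the tuple of their truth values at $w$ in Kripke semantics, and $\vec\alpha[T]=\{\vec\alpha(w)\mid w\in T\}$.

\begin{definition}
An \emph{$n$-ary atom} is a set $A$ of subsets of $\{0,1\}^n$ such that $\emptyset\in A$. Let $\cA$ be a set of atoms. The logic $\ML(\cA)$ extends the grammar of $\ML$ by the formulas $A(\vec\alpha)$, where $A\in\cA$ is $n$-ary and $\vec\alpha$ is an $n$-tuple of $\ML$-formulas. The logic $\ML(\cA,\idis)$ has in addition the binary connective $\idis$. The semantics is as follows.
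\begin{align*}
K,T\models p&\iff T\subseteq V(p).\\
K,T\models\lnot p&\iff T\cap V(p)=\emptyset.\\
K,T\models A(\vec\alpha)&\iff \vec\alpha[T]\in A.\\
K,T\models\varphi\land\psi&\iff K,T\models\varphi\text{ and }K,T\models\psi.\\
K,T\models\varphi\lor\psi&\iff T=T_1\cup T_2\text{ for some $T_1,T_2$ with }K,T_1\models\varphi\text{ and }K,T_2\models\psi.\\
K,T\models\varphi\idis\psi&\iff K,T\models\varphi\text{ or }K,T\models\psi.\\
K,T\models\Diamond\varphi&\iff K,U\models\varphi\text{ for some $U$ with }T[R]U.\\
K,T\models\Box\varphi&\iff K,R[T]\models\varphi.
\end{align*}
\end{definition}

Our atoms are those generalized atoms of \cite{MIL} that hold in the empty team and do not count repetitions of a tuple of values. Dependence and inclusion atoms are of this form. So are the \emph{independence atoms} $\vec\alpha\perp_{\vec\gamma}\vec\beta$. Such an atom holds in $T$ if for all $w,v\in T$ with $\vec\gamma(w)=\vec\gamma(v)$ there is a \emph{witness} $u\in T$ with
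\[
\vec\gamma(u)=\vec\gamma(w),\qquad\vec\alpha(u)=\vec\alpha(w),\qquad\vec\beta(u)=\vec\beta(v).
\]
We denote the set of all independence atoms by $\cI$, and put $\EMIL=\ML(\cI)$ and $\EMIL(\idis)=\ML(\cI,\idis)$. The symbol $\perp$ alone denotes the binary atom $\alpha\perp\beta$, in which $\alpha,\beta$ are single formulas and $\vec\gamma$ is empty. It holds in $T$ if and only if $\alpha$ or $\beta$ is constant on $T$, or all four pairs of truth values occur in $T$.

We use two standard facts without further mention. First, an $\ML$-formula holds in a team if and only if it holds at each state of the team \cite{Sevenster}. Second, by an immediate induction, every formula holds in the empty team. Hence a team that satisfies one disjunct of $\varphi\lor\psi$ satisfies the disjunction, and for singleton teams the converse holds as well.

\subsection{Definability and expressive power}

Let $\KT(\Phi)$ be the class of pairs $(K,T)$, where $K$ is a Kripke model over $\Phi$ and $T$ is a team of $K$. A formula $\varphi$ \emph{defines} the class $\Vert\varphi\Vert$ of those pairs that satisfy it. We write $\cL\le\cL'$ if, for every $\Phi$, each subclass of $\KT(\Phi)$ definable in $\cL$ is definable in $\cL'$. The relations $\equiv$ and $<$ between logics are derived from $\le$ as usual. A class $\cK\subseteq\KT(\Phi)$ has the \emph{empty team property} if $(K,\emptyset)\in\cK$ for all $K$.

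\subsection{Bisimulation and finite models}

Any two states that satisfy the same proposition symbols are $0$-bisimilar. They are $(k+1)$-bisimilar if, in addition, each successor of either one is $k$-bisimilar to a successor of the other. Each $k$-bisimilarity class is defined by an $\ML$-formula, and $k$-bisimilar states agree on all $\ML$-formulas of modal depth at most $k$ \cite{GO}. Two teams are \emph{team $k$-bisimilar} if each state of either one is $k$-bisimilar to a state of the other \cite{HLSV,MIL}. In the modal depth $\md(\varphi)$ we count also the modal operators inside the arguments of atoms.

\begin{proposition}\label{invariance}
If $\varphi\in\ML(\cA,\idis)$ and $\md(\varphi)\le k$, then $\Vert\varphi\Vert$ is closed under team $k$-bisimulation.
\end{proposition}

\begin{proof}
For $\ML(\idis)$ this is proved by induction on $\varphi$ in \cite[Theorem 3.4]{HLSV}. The only new case is $A(\vec\alpha)$, and $\vec\alpha[T]=\vec\alpha[T']$ whenever $T$ and $T'$ are team $k$-bisimilar.
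\end{proof}

Define finite sets $W_0\subseteq W_1\subseteq\cdots$ by
\[
W_0=\cP(\Phi)\times\{\emptyset\},\qquad W_{k+1}=\cP(\Phi)\times\cP(W_k).
\]
Let $M_k$ be the Kripke model on $W_k$ in which the state $(c,X)$ satisfies exactly the symbols in $c$ and has $X$ as its set of successors. By induction on $k$, every state $w$ of every model over $\Phi$ is $k$-bisimilar to exactly one state $\tau_k(w)$ of $M_k$. Indeed, $\tau_{k+1}(w)=(c,\tau_k[R[w]])$, where $c$ is the set of symbols true at $w$.

Consequently, for each $Y\subseteq W_k$ there is an $\ML$-formula $\delta_Y$ that holds in a team $T$ of $M_k$ if and only if $T\subseteq Y$. It follows that every function $W_k\to\{0,1\}^n$ is of the form $w\mapsto\vec\alpha(w)$.

\begin{lemma}\label{transfer}
Let $\cL$ be $\ML(\cA)$ or $\ML(\cA,\idis)$, and let $\cK\subseteq\KT(\Phi)$ be closed under team $k$-bisimulation. Assume that $\varphi\in\cL$ holds in exactly those teams $T$ of $M_k$ for which $(M_k,T)\in\cK$. Then $\cK$ is definable in $\cL$.
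\end{lemma}

\begin{proof}
Define truncations $\psi^j$ of formulas $\psi$ as follows. Literals are unchanged. Truncation commutes with $\land,\lor,\idis$ and is applied to each argument of an atom. Finally,
\[
(\Box\psi)^0=\mathbf t,\quad(\Diamond\psi)^0=\mathbf f,\quad(\Box\psi)^{j+1}=\Box\psi^j,\quad(\Diamond\psi)^{j+1}=\Diamond\psi^j.
\]
Then $\md(\psi^j)\le j$. Since $R[W_0]=\emptyset$ and $R[W_{j+1}]\subseteq W_j$, induction shows that $\psi$ and $\psi^j$ agree on all teams $T\subseteq W_j$. Thus $\Vert\varphi^k\Vert$ and $\cK$ agree on $M_k$. Both classes are closed under team $k$-bisimulation, and each $(K,T)$ is team $k$-bisimilar to $(M_k,\tau_k[T])$. Hence they are equal.
\end{proof}

\section{$\ML(\cA,\idis)$ and reducts}\label{sec:reducts}

In this section we characterize and classify all the logics $\ML(\cA,\idis)$. The idea is to measure how far the atoms in $\cA$ are from being downward closed, and to propagate this information along the accessibility relation.

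\subsection{Profiles and reducts}

Let $P=\{(s,t)\in\N^2\mid 1\le s<t\}$, ordered componentwise.

\begin{definition}
A \emph{gap} of an atom $A$ is a pair $(B,C)$ such that $B\subseteq C$, $B\notin A$ and $C\in A$. The \emph{profile} $\Gamma(\cA)$ of a set $\cA$ of atoms consists of all $(s,t)\in P$ such that some atom in $\cA$ has a gap $(B,C)$ with $|B|\le s$ and $|C|\le t$.
\end{definition}

Note that $(|B|,|C|)\in P$ for every gap, and that $\Gamma(\cA)$ is an upward closed subset of $P$.

\begin{definition}
Let $\Gamma\subseteq P$ be upward closed, and let $S\subseteq T$ be teams of $K$.
\begin{enumerate}
\item The pair $(S,T)$ is \emph{critical} if $S\ne T$, and $|S|\ge s$ and $|T|\ge t$ for some $(s,t)\in\Gamma$.
\item A \emph{descendant} of $(S,T)$ is a pair obtained from it by finitely many, possibly zero, steps of the forms
\[
(S',T')\mapsto(S'\cap U,\,T'\cap U)\quad(U\subseteq W),\qquad\qquad(S',T')\mapsto(R[S'],R[T']).
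\]
\item $S$ is a \emph{$\Gamma$-reduct} of $T$, in symbols $S\red T$, if no descendant of $(S,T)$ is critical.
\end{enumerate}
A class $\cK$ is \emph{closed under $\Gamma$-reducts} if $(K,T)\in\cK$ and $S\red T$ imply $(K,S)\in\cK$.
\end{definition}

We always have $T\red T$ and $\emptyset\red T$. Furthermore, it is immediate from the definition that
\begin{equation}\label{steps}
S\red T\quad\text{implies}\quad S\cap U\red T\cap U\ \text{ and }\ R[S]\red R[T].
\end{equation}

\begin{example}\label{profiles}
Downward closed atoms have no gaps. Their profile is empty, and every subteam is a reduct. The inclusion atom $\alpha\subseteq\beta$ has the gap $(\{01\},\{01,10\})$. Its profile is therefore $P$, and the only reducts of $T$ are $T$ and $\emptyset$.

For independence we have
\[
\Gamma(\cI)=\Gamma(\{\perp\})=\{(s,t)\in P\mid s\ge2\text{ and }t\ge4\}.
\]
Indeed, $(\{11,00\},\{0,1\}^2)$ is a gap of $\perp$. Conversely, let $(B,C)$ be a gap of an atom $\vec\alpha\perp_{\vec\gamma}\vec\beta$. Some $x,y\in B$ agree on $\vec\gamma$ and have no witness in $B$. They differ on both $\vec\alpha$ and $\vec\beta$, since otherwise one of them would be a witness. Now $x$, $y$ and the witnesses for $(x,y)$ and $(y,x)$ are four distinct elements of $C$.

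For this profile, $\{a\}\red T$ holds for all $a\in T$ if $R=\emptyset$. It can fail in other models. If $R[a]$ and $R[c]$ are disjoint two-element sets, then $(R[a],R[\{a,c\}])$ is critical, so $\{a\}$ is not a reduct of $\{a,c\}$.
\end{example}

\subsection{Characterizing the expressive power of $\ML(\cA,\idis)$}

In this subsection $\cA$ is arbitrary, and $\red$ refers to $\Gamma(\cA)$. We first prove that closure under reducts is necessary for definability.

\begin{theorem}\label{red-sound}
Let $\varphi\in\ML(\cA,\idis)$. If $K,T\models\varphi$ and $S\red T$, then $K,S\models\varphi$.
\end{theorem}

\begin{proof}
We use induction on $\varphi$. The cases of literals, $\land$ and $\idis$ are immediate.
\begin{itemize}
\item Let $\varphi=A(\vec\alpha)$. If $S$ did not satisfy $\varphi$, then $S\neq T$, and $(\vec\alpha[S],\vec\alpha[T])$ would be a gap of $A$. Since $|\vec\alpha[S]|\le|S|$ and $|\vec\alpha[T]|\le|T|$, the pair $(S,T)$ would be critical.
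\item Let $\varphi=\psi_1\lor\psi_2$, and let $T=T_1\cup T_2$ with $K,T_i\models\psi_i$. By \eqref{steps}, $S\cap T_i\red T_i$. Hence $K,S\cap T_i\models\psi_i$ for $i=1,2$, and so $K,S\models\varphi$.
\item Let $\varphi=\Box\psi$. By \eqref{steps}, $R[S]\red R[T]$, whence $K,R[S]\models\psi$.
\item Let $\varphi=\Diamond\psi$, and let $T[R]U$ and $K,U\models\psi$. Put $U'=R[S]\cap U$. Two applications of \eqref{steps} give $U'\red U$, so $K,U'\models\psi$. Every state of $S$ has a successor in $U$, and this successor lies in $U'$. Thus $S[R]U'$ and $K,S\models\varphi$.\qedhere
\end{itemize}
\end{proof}

The next lemma provides characteristic formulas for teams. It will be important in Section~\ref{sec:emil} that they do not contain $\idis$.

\begin{lemma}\label{char}
For each team $T$ of $M_k$ there is a formula $\chi_T\in\ML(\cA)$ such that, for all teams $S$ of $M_k$,
\[
M_k,S\models\chi_T\iff S\red T.
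\]
\end{lemma}

\begin{proof}
It suffices to find, for each $S$ that is not a reduct of $T$, an $\ML(\cA)$-formula that is true in $T$ and false in $S$. By Theorem~\ref{red-sound}, the conjunction of these formulas can then be taken as $\chi_T$. If $S\not\subseteq T$, we use $\delta_T$. Otherwise we argue by induction on the number of steps from $(S,T)$ to a critical descendant.

Assume that $(S,T)$ is critical. Then some $A\in\cA$ has a gap $(B,C)$ with $|B|\le|S|$ and $|C|\le|T|$. Choose such a gap with $|C|$ as small as possible. Then no set $B'$ with $B\subseteq B'\subsetneq C$ belongs to $A$. Pick $w\in T\setminus S$ and $y\in C\setminus B$. We have $1\le|B|\le|S|$, $S\subseteq T-w$ and $|C-y|\le|T-w|$. Hence there is a surjection $f\colon T-w\to C-y$ with $B\subseteq f[S]$. Put $f(w)=y$, and choose $\vec\alpha$ that agrees with $f$ on $T$. Then $\vec\alpha[T]=C$ and $B\subseteq\vec\alpha[S]\subsetneq C$. Thus $A(\vec\alpha)$ is true in $T$ and false in $S$.

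For the induction step there are two cases. If $\theta$ is true in $T\cap U$ and false in $S\cap U$, we use $(\theta\land\delta_U)\lor\delta_{W_k\setminus U}$, which holds in a team $X$ if and only if $\theta$ holds in $X\cap U$. If $\theta$ is true in $R[T]$ and false in $R[S]$, we use $\Box\theta$.
\end{proof}

\begin{theorem}\label{idis-char}
Let $\cA$ be any set of atoms. A class $\cK\subseteq\KT(\Phi)$ is definable in $\ML(\cA,\idis)$ if and only if it has the empty team property, is closed under team $k$-bisimulation for some $k$, and is closed under $\Gamma(\cA)$-reducts.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{invariance} and Theorem~\ref{red-sound}. Assume that they hold, and let $\cF=\{T\subseteq W_k\mid(M_k,T)\in\cK\}$. This family is finite and non-empty. Following the normal form of \cite{HLSV}, let $\varphi$ be the intuitionistic disjunction of the formulas $\chi_T$, $T\in\cF$. A team of $M_k$ satisfies $\varphi$ if and only if it is a reduct of a member of $\cF$, that is, if and only if it is in $\cF$. Now apply Lemma~\ref{transfer}.
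\end{proof}

\subsection{Classifying the logics $\ML(\cA,\idis)$}

For $(s,t)\in P$, choose $n$ with $2^n\ge t$, and let
\[
N_{s,t}=\{X\subseteq\{0,1\}^n\mid |X|<s\text{ or }|X|\ge t\}.
\]
This atom says that its arguments take either fewer than $s$ or at least $t$ tuples of values.

\begin{theorem}\label{classification}
\begin{enumerate}
\item $\ML(\cA,\idis)\le\ML(\cB,\idis)$ if and only if $\Gamma(\cA)\subseteq\Gamma(\cB)$.
\item Every upward closed subset of $P$ is the profile of a finite set of atoms $N_{s,t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\Gamma(\cA)\subseteq\Gamma(\cB)$, then each $\Gamma(\cB)$-reduct is a $\Gamma(\cA)$-reduct, and the claim follows from Theorem~\ref{idis-char}. Otherwise some $n$-ary $A\in\cA$ has a gap $(B,C)$ with $(|B|,|C|)\notin\Gamma(\cB)$. Let $K$ be the model with $W=\{0,1\}^n$ and $R=\emptyset$ in which $p_i$ gives the $i$th coordinate. All descendants of $(B,C)$ are of the form $(B\cap U,C\cap U)$. As $\Gamma(\cB)$ is upward closed, none of them is critical for $\Gamma(\cB)$. So $B$ is a $\Gamma(\cB)$-reduct of $C$. But $A(p_1,\dots,p_n)$ is true in $C$ and false in $B$. By Theorem~\ref{red-sound}, it has no equivalent in $\ML(\cB,\idis)$.

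(ii) The profile of $N_{s,t}$ is the set of pairs in $P$ above $(s,t)$, and the profile of a set of atoms is the union of their profiles. By Dickson's lemma, every subset of $\N^2$ has finitely many minimal elements.
\end{proof}

\begin{corollary}
Up to equivalence, the logics $\ML(\cA,\idis)$ form a countable distributive lattice, isomorphic to the lattice of upward closed subsets of $P$. Each of them is equivalent to $\ML(\cA_0,\idis)$ for a finite $\cA_0\subseteq\cA$.
\end{corollary}

For instance, $\EMIL(\idis)\equiv\ML(\{N_{2,4}\},\idis)$ by Example~\ref{profiles}.

\section{$\EMIL$ and the pair rule}\label{sec:emil}

We now remove $\idis$. Throughout this section, $\cA$ is a set of atoms that contains $\perp$, and $\red$ refers to $\Gamma(\cA)$. We first formulate the additional closure condition, and then prove that it is necessary and sufficient.

\subsection{The pair rule}

Suppose that a formula is true in $\{a\}$ and in $\{b\}$, but false in $\{a,b\}$. We ask in which larger teams it can be true. It turns out that the only new restriction concerns teams of the following kind.

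\begin{definition}
Let $a\ne b$ be states of $K$. A team $T\supseteq\{a,b\}$ is \emph{tied} to $\{a,b\}$ if
\[
\{a\}\red T\ \text{ and }\ \{b\}\red T-a,\qquad\text{or}\qquad\{b\}\red T\ \text{ and }\ \{a\}\red T-b.
\]
\end{definition}

\begin{definition}
A \emph{conflict} of an $n$-ary atom $A$ is a pair $x,y\in\{0,1\}^n$ such that $\{x\},\{y\}\in A$ and $\{x,y\}\notin A$. A family $\cD$ of teams of $K$ is \emph{$\cA$-colourable} if there are an $n$-ary atom $A\in\cA$, a conflict $x,y$ of $A$, and a function $f\colon W\to\{0,1\}^n$ such that
\[
\text{every $D\in\cD$ has a subset $E$ with }\{x,y\}\cup f[E]\in A.
\]
\end{definition}

For independence this is a familiar notion. A family $\cD$ is \emph{$2$-colourable} if there is a set $C\subseteq W$ such that every $D\in\cD$ meets both $C$ and $W\setminus C$.

\begin{lemma}\label{two-col}
If $\{\perp\}\subseteq\cA\subseteq\cI$, then $\cD$ is $\cA$-colourable if and only if it is $2$-colourable.
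\end{lemma}

\begin{proof}
Given $C$, use the conflict $11,00$ of $\perp$, and let $f$ take the value $10$ on $C$ and $01$ elsewhere. Conversely, let $x,y$ be a conflict of an independence atom $A$, and let $f$ be as in the definition. As in Example~\ref{profiles}, the witnesses $z$ for $(x,y)$ and $z'$ for $(y,x)$ differ from each other and from $x$ and $y$. Every member of $A$ that contains $x$ and $y$ contains $z$ and $z'$. Hence $z,z'\in f[D]$ for all $D\in\cD$, and we can take $C=f^{-1}(z)$.
\end{proof}

We call two sets \emph{incomparable} if neither is a subset of the other.

\begin{definition}\label{separable}
Let $a\neq b$ be states of $K$, and let $\Omega$ be a family of teams that contain $a$ and $b$. For $j\in\N$ put
\[
S_j=R^j[\{a,b\}],\qquad\cD_j=\{R^j[T]\setminus S_j\mid T\in\Omega\}.
\]
We say that $\Omega$ is \emph{separable} from $\{a,b\}$ if there is a \emph{level} $j$ such that $R^j[a]$ and $R^j[b]$ are incomparable and one of the following holds:
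\begin{enumerate}
\item $|S_j|\ge3$ and $\emptyset\notin\cD_j$;
\item $|S_j|=2$ and $\cD_j$ is $\cA$-colourable.
\end{enumerate}
\end{definition}

\begin{definition}
A class $\cK\subseteq\KT(\Phi)$ obeys the \emph{pair rule} for $\cA$ if the following holds for all models $K$ and all distinct states $a,b$ of $K$:
\begin{itemize}
\item if $(K,\{a\})\in\cK$, $(K,\{b\})\in\cK$, and the family $\{T\mid(K,T)\in\cK\text{ and $T$ is tied to }\{a,b\}\}$ is not separable from $\{a,b\}$, then $(K,\{a,b\})\in\cK$.
\end{itemize}
\end{definition}

We can now state our main theorem.

\begin{theorem}\label{main}
Let $\cA$ be a set of atoms that contains $\perp$. A class $\cK\subseteq\KT(\Phi)$ is definable in $\ML(\cA)$ if and only if it has the empty team property, is closed under team $k$-bisimulation for some $k$, is closed under $\Gamma(\cA)$-reducts, and obeys the pair rule for $\cA$.
\end{theorem}

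The following example shows why levels other than $0$ are needed.

\begin{example}
Let $\cA=\cI$. Let $R[a]=\{a'\}$, $R[b]=\{b'\}$ and $R[c]=\{c',c''\}$, where $a',b',c',c''$ are distinct states without successors. The team $T=\{a,b,c\}$ is tied to $\{a,b\}$. For $\Omega=\{T\}$, the family $\cD_0=\{\{c\}\}$ is not $2$-colourable, but $\cD_1=\{\{c',c''\}\}$ is. Accordingly, if $(p,q)$ takes the values $11,00,10,01$ at $a',b',c',c''$, then $\Box(p\perp q)$ is true in $\{a\}$, $\{b\}$ and $T$, and false in $\{a,b\}$.
\end{example}

\subsection{Definable classes obey the pair rule}

We begin with the properties of tied teams and separable families that the induction requires.

\begin{lemma}\label{tied}
Let $a\neq b$ be states of $K$.
\begin{enumerate}
\item If $T$ is tied to $\{a,b\}$ and $\{a,b\}\subseteq U\subseteq T$, then $U$ is tied to $\{a,b\}$.
\item If $\Omega'$ is separable from $\{a,b\}$ and each member of $\Omega$ includes a member of $\Omega'$, then $\Omega$ is separable from $\{a,b\}$.
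\end{enumerate}
Assume in addition that $R[a]=\{a'\}$ and $R[b]=\{b'\}$, where $a'\ne b'$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $T$ is tied to $\{a,b\}$, then $R[T]$ is tied to $\{a',b'\}$.
\item If $\Omega$ is a family of teams containing $a$ and $b$, and $\{R[T]\mid T\in\Omega\}$ is separable from $\{a',b'\}$, then $\Omega$ is separable from $\{a,b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from \eqref{steps}. Claim (ii) holds because both conditions in Definition~\ref{separable} are preserved when the members of $\cD_j$ are enlarged or some of them are discarded. For (iii), assume by symmetry that $\{a\}\red T$ and $\{b\}\red T-a$. By \eqref{steps}, $\{a'\}\red R[T]$ and $\{b'\}\red R[T-a]$. Since $b'\in R[T]-a'\subseteq R[T-a]$, another application of \eqref{steps} gives $\{b'\}\red R[T]-a'$. In (iv), level $j$ for $\{a',b'\}$ is level $j+1$ for $\{a,b\}$.
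\end{proof}

\begin{lemma}\label{pair-sound}
Let $\Omega$ be a family of teams of $K$ tied to $\{a,b\}$. Assume that $\varphi\in\ML(\cA)$ is true in $\{a\}$, in $\{b\}$ and in every member of $\Omega$, but false in $\{a,b\}$. Then $\Omega$ is separable from $\{a,b\}$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, for all $a,b$ and $\Omega$ simultaneously. A literal cannot satisfy the assumptions. If $\varphi$ is a conjunction, then one of its conjuncts satisfies them.

\medskip\noindent\emph{Atoms.} Let $\varphi=A(\vec\alpha)$. Then $x=\vec\alpha(a)$ and $y=\vec\alpha(b)$ form a conflict of $A$. For $T\in\Omega$ and $D=T\setminus\{a,b\}$ we have $\{x,y\}\cup\vec\alpha[D]=\vec\alpha[T]\in A$. Thus $\cD_0$ is $\cA$-colourable, and $\Omega$ is separable at level $0$.

\medskip\noindent\emph{Disjunction.} Let $\varphi=\psi\lor\theta$. We may assume that $\{a\}$ satisfies $\psi$. Since $\{a,b\}$ does not satisfy $\varphi$, the team $\{b\}$ does not satisfy $\theta$. Hence $\{b\}$ satisfies $\psi$, and for the same reason $\{a\}$ does not satisfy $\theta$. Moreover, $\psi$ is false in $\{a,b\}$.

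Let $T\in\Omega$, and write $T=T_1\cup T_2$, where $T_1$ satisfies $\psi$ and $T_2$ satisfies $\theta$. We claim that $a,b\notin T_2$. By symmetry, assume that $\{a\}\red T$ and $\{b\}\red T-a$. If $a\in T_2$, then $\{a\}\red T_2$ by \eqref{steps}, and $\{a\}$ satisfies $\theta$ by Theorem~\ref{red-sound}. This is impossible, so $T_2\subseteq T-a$. If now $b\in T_2$, then $\{b\}\red T_2$ and $\{b\}$ satisfies $\theta$, which is again impossible.

Thus $\{a,b\}\subseteq T_1$, and $T_1$ is tied to $\{a,b\}$ by Lemma~\ref{tied}(i). By the induction hypothesis for $\psi$, the teams $T_1$ form a separable family. By Lemma~\ref{tied}(ii), $\Omega$ is separable.

\medskip\noindent\emph{Modal operators.} Let $\varphi$ be $\Box\psi$ or $\Diamond\psi$, and put $X=R[a]$ and $Y=R[b]$. We first observe that in both cases
\begin{enumerate}
\item[(a)] $X$ and $Y$ are incomparable;
\item[(b)] for every $T\in\Omega$ there is a team $U_T\subseteq R[T]$ that satisfies $\psi$, meets both $X$ and $Y$, and is not included in $X\cup Y$.
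\end{enumerate}
For $\Box\psi$, the formula $\psi$ is true in $X$ and in $Y$ but false in $X\cup Y$. This gives (a), and (b) holds with $U_T=R[T]$. For $\Diamond\psi$, no subset of $X\cup Y$ that meets both $X$ and $Y$ satisfies $\psi$. On the other hand, some non-empty subset of $X$ satisfies $\psi$, and so does some non-empty subset of $Y$. This gives (a), and (b) holds for any $U_T$ that satisfies $\psi$ and $T[R]U_T$.

If $|X\cup Y|\ge3$, then (a) and (b) show that $\Omega$ is separable at level $1$. Otherwise, by (a), $X=\{a'\}$ and $Y=\{b'\}$ with $a'\neq b'$. For either operator, $\psi$ is then true in $\{a'\}$ and in $\{b'\}$ and false in $\{a',b'\}$. By (b), $\{a',b'\}\subseteq U_T\subseteq R[T]$, so $U_T$ is tied to $\{a',b'\}$ by Lemma~\ref{tied}(iii) and (i). By the induction hypothesis, $\{U_T\mid T\in\Omega\}$ is separable from $\{a',b'\}$. By Lemma~\ref{tied}(ii) and (iv), $\Omega$ is separable from $\{a,b\}$.
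\end{proof}

\subsection{Characterizing the expressive power of $\EMIL$}

For the converse we work in $M_k$ and write $W$ for $W_k$. The first lemma explains why no closure condition concerns teams with three or more states. The iterated disjunction in its proof is the counting device used in \cite{Yang,HLSV} for dependence atoms, where the argument is credited to Huuskonen.

\begin{lemma}\label{large}
Let $S\subseteq W$ and $|S|\ge3$. There is a formula $\nu_S\in\ML(\{\perp\})$ that is true in every team of $M_k$ except $S$.
\end{lemma}

\begin{proof}
Let
\[
\iota:=\bigwedge_{u,v\in S,\ u\ne v}\bigl(\delta_{(W\setminus S)\cup\{u\}}\perp\delta_{S-v}\bigr).
\]
In the conjunct for $u,v$, the pair of arguments has the value $11$ at $u$, $00$ at $v$, $01$ on the rest of $S$, and $10$ outside $S$. Since $|S|\ge3$, all four values occur in every team $T\supsetneq S$, so such teams satisfy $\iota$. A subset of $S$ that contains $u$ and $v$ falsifies this conjunct. Hence a subset of $S$ satisfies $\iota$ if and only if it has at most one element. Now put
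\[
\nu_S:=\underbrace{\iota\lor\dots\lor\iota}_{|S|-1}\lor\,\delta_{W\setminus S}.
\]
This formula is false in $S$ and true in every $T\supsetneq S$. If $S\not\subseteq T$, then $T$ is the union of $T\setminus S$ and at most $|S|-1$ singletons, so $T$ satisfies $\nu_S$ as well.
\end{proof}

\begin{lemma}\label{pair-complete}
Let $\Omega$ be a family of teams of $M_k$ that is separable from $\{a,b\}$. There is a formula $\sigma\in\ML(\cA)$ that is true in $\{a\}$, in $\{b\}$ and in every member of $\Omega$, but false in $\{a,b\}$.
\end{lemma}

\begin{proof}
Let $j$ be a level as in Definition~\ref{separable}. Assume first that $|S_j|\ge3$, and put $\sigma:=\Box^j\nu_{S_j}$. This formula holds in a team $T$ if and only if $R^j[T]\ne S_j$. Since $R^j[a]$ and $R^j[b]$ are incomparable, both differ from $S_j$. Since $\emptyset\notin\cD_j$, so does $R^j[T]$ for every $T\in\Omega$.

Assume then that $|S_j|=2$. Now $R^j[a]=\{a'\}$ and $R^j[b]=\{b'\}$ with $a'\neq b'$. Let $A,x,y,f$ show that $\cD_j$ is $\cA$-colourable. Choose $\vec\alpha$ such that $\vec\alpha(a')=x$, $\vec\alpha(b')=y$, and $\vec\alpha$ agrees with $f$ outside $S_j$. Put
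\[
\sigma:=\Box^j\bigl(A(\vec\alpha)\lor\delta_{W\setminus S_j}\bigr).
\]
As $x,y$ is a conflict of $A$, this formula is true in $\{a\}$ and in $\{b\}$ and false in $\{a,b\}$. If $T\in\Omega$, then there is $E\subseteq R^j[T]\setminus S_j$ such that $\vec\alpha[S_j\cup E]=\{x,y\}\cup f[E]\in A$. The rest of $R^j[T]$ satisfies $\delta_{W\setminus S_j}$, and hence $T$ satisfies $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary by Proposition~\ref{invariance}, Theorem~\ref{red-sound} and Lemma~\ref{pair-sound}.

Assume that they hold, and let $\cF=\{T\subseteq W\mid(M_k,T)\in\cK\}$. For each team $S\notin\cF$ we construct a formula $\varphi_S\in\ML(\cA)$ that is false in $S$ and true in every member of $\cF$. The conjunction of these formulas holds in exactly the members of $\cF$, so the theorem then follows from Lemma~\ref{transfer}. Note that $S\ne\emptyset$ by the empty team property.

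\medskip\noindent\emph{Case 1:} $|S|\ge3$. Let $\varphi_S:=\nu_S$.

\medskip\noindent\emph{Case 2:} $|S|\le2$, and $\{a\}\notin\cF$ for some $a\in S$. Let $\varphi_S:=\bigvee_{T\in\cF}\chi_T$, with $\chi_T$ as in Lemma~\ref{char}. This formula is true in every member of $\cF$. Since $\cF$ is closed under reducts, any team that satisfies it is a union of members of $\cF$. But the only subsets of $S$ containing $a$ are $\{a\}$ and $S$, and neither is in $\cF$. So $\varphi_S$ is false in $S$.

\medskip\noindent\emph{Case 3:} $S=\{a,b\}$, where $a\neq b$ and $\{a\},\{b\}\in\cF$. By the pair rule, the family $\Omega$ of all members of $\cF$ tied to $S$ is separable from $S$. Let $\sigma$ be given by Lemma~\ref{pair-complete}. Let $\mathcal Z$ be the set of teams $U$ such that no non-empty subset of $S$ is a reduct of $U$, and put
\[
\varphi_S:=\sigma\lor\bigvee_{U\in\mathcal Z}\chi_U.
\]
If $U\in\mathcal Z$, then the only subset of $S$ that satisfies $\chi_U$ is $\emptyset$. Since $\sigma$ is false in $S$, so is $\varphi_S$. It remains to show that every $T\in\cF$ satisfies $\varphi_S$.
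\begin{itemize}
\item If $S\not\subseteq T$, then $T\cap S$ satisfies $\sigma$, and $T\setminus S\in\mathcal Z$.
\item If $T$ is tied to $S$, then $T\in\Omega$, so $T$ satisfies $\sigma$.
\item If $T\in\mathcal Z$, then $T$ satisfies the disjunct $\chi_T$.
\item Otherwise $S\subseteq T$, the team $T$ is not tied to $S$, and some non-empty subset of $S$ is a reduct of $T$. This subset is not $S$, since $\cF$ is closed under reducts. By symmetry, assume that $\{a\}\red T$. As $T$ is not tied to $S$, the team $\{b\}$ is not a reduct of $T-a$. Hence $T-a\in\mathcal Z$. Since $\{a\}$ satisfies $\sigma$, the team $T$ satisfies $\varphi_S$.\qedhere
\end{itemize}
\end{proof}

Together with Example~\ref{profiles} and Lemma~\ref{two-col}, the theorem answers the question of \cite{HLSV} on independence atoms.

\begin{corollary}\label{emil}
A class $\cK\subseteq\KT(\Phi)$ is definable in $\EMIL$ if and only if
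\begin{enumerate}
\item $\cK$ has the empty team property and is closed under team $k$-bisimulation for some $k$;
\item $\cK$ is closed under reducts, where $(S,T)$ is critical if $S\ne T$, $|S|\ge2$ and $|T|\ge4$; and
\item $\cK$ obeys the pair rule, where colourable means $2$-colourable.
\end{enumerate}
Conditions {\rm(i)} and {\rm(ii)} alone characterize $\EMIL(\idis)$.
\end{corollary}

The same conditions arise from $\cA=\{\perp\}$. Moreover, the formulas constructed above contain $\Diamond$ only inside $\ML$-subformulas, and truncation preserves this property. Thus we obtain a normal form.

\begin{corollary}
$\EMIL\equiv\ML(\{\perp\})$. Every $\EMIL$-formula is equivalent to one built from $\ML$-formulas and atoms $\alpha\perp\beta$ by means of $\land$, $\lor$ and $\Box$.
\end{corollary}

The equivalence $\EMDL\equiv\ML(\idis)$ has no counterpart for independence.

\begin{corollary}
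The formula $(p\perp q)\idis(p'\perp q')$ has no equivalent in $\EMIL$. Hence $\EMIL<\EMIL(\idis)$.
\end{corollary}

\begin{proof}
Let $R=\emptyset$, and name states by their values of $p,q,p',q'$. Put $a=1111$, $b=0000$, $u=1010$, $v=0110$ and $w=0101$. The formula is true in $\{a\}$ and $\{b\}$ and false in $\{a,b\}$. It is also true in the teams $\{a,b,u,v\}$, $\{a,b,u,w\}$ and $\{a,b,v,w\}$, all of which are tied to $\{a,b\}$. These three teams could be separated from $\{a,b\}$ only at level $0$. But $\cD_0$ is a triangle, which is not $2$-colourable. The claim follows from Lemma~\ref{pair-sound}.
\end{proof}

\section{Graphs and modal formulas}

The pair rule is more complicated than downward closure or closure under unions. In this section we show that this reflects the logic and not our method. By a \emph{graph} we mean a finite simple graph with at least one edge, and $G\to H$ means that there is a homomorphism from $G$ to $H$.

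\subsection{Atoms defined by graphs}

Given a graph $G$, identify its vertices with distinct elements of some $\{0,1\}^n$, other than $x=1\cdots1$ and $y=0\cdots0$. Define the atom
\[
A_G=\{X\subseteq\{0,1\}^n\mid\{x,y\}\not\subseteq X\text{, or $X$ includes an edge of $G$}\}.
\]
For a non-empty set $\cG$ of graphs, let $\cA_\cG=\{\perp\}\cup\{A_G\mid G\in\cG\}$ and $\cL_\cG=\ML(\cA_\cG)$.

Every gap $(B,C)$ of $A_G$ has $|B|\ge2$ and $|C|\ge4$. Thus $\Gamma(\cA_\cG)=\Gamma(\cI)$, and the results above give
\[
\EMIL\le\cL_\cG\le\EMIL(\idis).
\]
The only conflict of $A_G$ is $x,y$. Also, a $2$-colouring can be viewed as a map into an edge of any graph. Hence
\begin{equation}\label{graph-col}
\begin{minipage}{0.85\textwidth}
$\cD$ is $\cA_\cG$-colourable if and only if there are $G\in\cG$ and a map $f$ from $W$ to the vertices of $G$ such that $f[D]$ includes an edge of $G$ for every $D\in\cD$.
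\end{minipage}
\end{equation}
In particular, if $K_2$ is the graph consisting of one edge, then $\cL_{\{K_2\}}\equiv\EMIL$ by Theorem~\ref{main}.

Next we encode $G$ in a Kripke model over an arbitrary fixed $\Phi$. Choose $k\ge1$ such that $M_k$ has at least two more states than $G$ has vertices. Put $a=(\Phi,W_{k-1})$ and $b=(\emptyset,W_{k-1})$, and identify the vertices of $G$ also with distinct states in $W_k\setminus\{a,b\}$. Choose $\vec\alpha$ such that $\vec\alpha(a)=x$, $\vec\alpha(b)=y$, and $\vec\alpha(v)=v$ for each vertex $v$. Let
\[
\varphi_G:=A_G(\vec\alpha),\qquad T_e:=\{a,b\}\cup e\quad\text{for each edge $e$ of $G$}.
\]
Then $\varphi_G$ is true in $\{a\}$, in $\{b\}$ and in each $T_e$, but false in $\{a,b\}$.

\begin{lemma}\label{encode}
Let $\psi\in\cL_\cH$ be false in the team $\{a,b\}$ of $M_k$. Let $G_\psi$ have the vertices of $G$ and those edges $e$ of $G$ for which $T_e$ satisfies $\psi$. Then $G_\psi\to H$ for some $H\in\cH$.
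\end{lemma}

\begin{proof}
We may assume that $G_\psi$ has an edge. Let $c\in\{a,b\}$ and $c\in T\subseteq W_k$. Since $R[c]=W_{k-1}=R[T]$, every descendant $(S',T')$ of $(\{c\},T)$ has $|S'|\le1$ or $S'=T'$. Hence $\{c\}\red T$. It follows that each $T_e$ is tied to $\{a,b\}$. By Theorem~\ref{red-sound}, it also follows that $\psi$ is true in $\{a\}$ and in $\{b\}$.

By Lemma~\ref{pair-sound}, the family of teams $T_e$ that satisfy $\psi$ is separable from $\{a,b\}$. The level must be $0$, since $R[a]=R[b]$. So the edges of $G_\psi$ form an $\cA_\cH$-colourable family. As edges have two elements, the map given by \eqref{graph-col} is a homomorphism.
\end{proof}

\begin{theorem}\label{hom}
Let $\cG$ and $\cH$ be non-empty sets of graphs. Then $\cL_\cG\le\cL_\cH$ if and only if for every $G\in\cG$ there is $H\in\cH$ with $G\to H$.
\end{theorem}

\begin{proof}
Assume that the homomorphisms exist. By \eqref{graph-col}, every $\cA_\cG$-colourable family is $\cA_\cH$-colourable. The two profiles are equal, so the pair rule for $\cA_\cG$ implies the pair rule for $\cA_\cH$. Thus $\cL_\cG\le\cL_\cH$ by Theorem~\ref{main}. Conversely, if $G\in\cG$ and $\psi\in\cL_\cH$ is equivalent to $\varphi_G$, then $G_\psi=G$, and Lemma~\ref{encode} applies.
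\end{proof}

By a theorem of Hedrl\'in, every countable partial order is isomorphic to a set of finite simple graphs ordered by $\to$ (see \cite{PT,HN}). Adding a new least element to the order beforehand ensures that the graphs representing the original elements have edges. We apply Theorem~\ref{hom} to singleton sets of graphs, and to the non-empty subsets of an infinite antichain.

\begin{corollary}
Every countable partial order embeds into the logics $\ML(\cA)$ between $\EMIL$ and $\EMIL(\idis)$, ordered by expressive power. There are continuum many pairwise inequivalent logics in this interval.
\end{corollary}

\subsection{Lower bounds for $\EMIL$}

A \emph{closure condition with $m$ premises} is a collection of implications of the form
\[
(K_1,T_1),\dots,(K_m,T_m)\in\cK\quad\Longrightarrow\quad(K,T)\in\cK.
\]
Downward closure and closure under reducts have one premise. Closure under unions has two, because binary unions suffice for classes closed under team $k$-bisimulation.

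\begin{theorem}\label{unbounded}
For every $\Phi$ and every $m\in\N$ there is a class $\cK\subseteq\KT(\Phi)$ that is definable in $\EMIL(\idis)$ but not in $\EMIL$, and that satisfies every closure condition with $m$ premises satisfied by all $\EMIL$-definable classes.
\end{theorem}

\begin{proof}
Let $G$ be an odd cycle with more than $m$ edges, and let $\cK=\Vert\varphi_G\Vert$. This class is definable in $\EMIL(\idis)$. It is not definable in $\EMIL$ by Lemma~\ref{encode}, since $G\not\to K_2$.

Let $(K_i,T_i)\in\cK$ for $i=1,\dots,m$. For each $i$ with $\{x,y\}\subseteq\vec\alpha[T_i]$, choose an edge of $G$ included in $\vec\alpha[T_i]$. Let $G'$ be obtained from $G$ by deleting an edge that was not chosen. Then $\cK'=\Vert A_{G'}(\vec\alpha)\Vert$ is a subclass of $\cK$ that contains all the pairs $(K_i,T_i)$. Since $G'\to K_2$, the class $\cK'$ is definable in $\EMIL$ by Theorem~\ref{hom}. Thus, if an implication with these premises holds for all $\EMIL$-definable classes, its conclusion belongs to $\cK'$ and hence to $\cK$.
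\end{proof}

In \cite{HLSV} the upper dimension is used to count the intuitionistic disjunctions needed for a dependence atom. Over $\EMIL$ the chromatic number plays a similar role, and it shows that no fixed number of disjuncts suffices for $\EMIL(\idis)$.

\begin{theorem}
Let $m\ge1$. The formula $\varphi_G$ is equivalent to $\psi_1\idis\cdots\idis\psi_m$ for some $\psi_1,\dots,\psi_m\in\EMIL$ if and only if the chromatic number of $G$ is at most $2^m$.
\end{theorem}

\begin{proof}
Suppose that such formulas exist. Each $\psi_i$ is false in $\{a,b\}$, so each $G_{\psi_i}$ is bipartite by Lemma~\ref{encode}. Every edge of $G$ lies in some $G_{\psi_i}$. Hence the product of the $m$ bipartitions is a proper colouring of $G$.

Conversely, colour $G$ properly with elements of $\{0,1\}^m$. Let $G_i$ have the vertices of $G$ and those edges whose ends differ in the $i$th coordinate. Then $A_G$ is the union of the atoms $A_{G_i}$ over those $i$ for which $G_i$ has an edge. Each $G_i$ is bipartite, so each such $A_{G_i}(\vec\alpha)$ has an equivalent in $\EMIL$ by Theorem~\ref{hom}. We repeat disjuncts if there are fewer than $m$.
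\end{proof}

\section{Summary}

We characterized the expressive power of extended modal independence logic, and of all its extensions by atoms, in terms of the empty team property, team $k$-bisimulation, reducts and the pair rule. This settles the part of the question of \cite{HLSV} that remained after \cite{HS}. For arbitrary atoms together with intuitionistic disjunction, we showed that the pair rule disappears and that the profile is a complete invariant of the logic. We also proved that closure conditions with boundedly many premises cannot replace the pair rule, and that the logics between $\EMIL$ and $\EMIL(\idis)$ are at least as varied as finite graphs under homomorphisms.

Two cases lie outside our results. One is modal independence logic with only proposition symbols as arguments of atoms, since our constructions depend on the formulas $\delta_Y$. The other is $\ML(\cA)$ for sets $\cA$ that do not define independence. There Lemma~\ref{large} is no longer available, and rules for larger teams may be needed.

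\begin{thebibliography}{99}

\bibitem{EHMMVV}
Ebbing, J., L.~Hella, A.~Meier, J.-S.~M\"uller, J.~Virtema and H.~Vollmer, \emph{Extended modal dependence logic}, in: WoLLIC 2013, pp.~126--137.

\bibitem{Galliani}
Galliani, P., \emph{Inclusion and exclusion dependencies in team semantics: on some logics of imperfect information}, Annals of Pure and Applied Logic \textbf{163} (2012), pp.~68--84.

\bibitem{GO}
Goranko, V. and M.~Otto, \emph{Model theory of modal logic}, in: Handbook of Modal Logic, Elsevier, 2007, pp.~249--329.

\bibitem{GV}
Gr\"adel, E. and J.~V\"a\"an\"anen, \emph{Dependence and independence}, Studia Logica \textbf{101} (2013), pp.~399--410.

\bibitem{HLSV}
Hella, L., K.~Luosto, K.~Sano and J.~Virtema, \emph{The expressive power of modal dependence logic}, in: Advances in Modal Logic \textbf{10}, 2014. arXiv:1406.6266.

\bibitem{HS}
Hella, L. and J.~Stumpf, \emph{The expressive power of modal logic with inclusion atoms}, in: GandALF 2015. arXiv:1509.07204.

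\bibitem{Hodges}
Hodges, W., \emph{Compositional semantics for a language of imperfect information}, Logic Journal of the IGPL \textbf{5} (1997), pp.~539--563.

\bibitem{HN}
Hubi\v{c}ka, J. and J.~Ne\v{s}et\v{r}il, \emph{Universal partial order represented by means of oriented trees and other simple graphs}, European Journal of Combinatorics \textbf{26} (2005), pp.~765--778.

\bibitem{MIL}
Kontinen, J., J.-S.~M\"uller, H.~Schnoor and H.~Vollmer, \emph{Modal independence logic}, in: Advances in Modal Logic \textbf{10}, 2014. arXiv:1404.0144.

\bibitem{KMSV}
Kontinen, J., J.-S.~M\"uller, H.~Schnoor and H.~Vollmer, \emph{A van Benthem theorem for modal team semantics}, in: CSL 2015. arXiv:1410.6648.

\bibitem{KV}
Kontinen, J. and J.~V\"a\"an\"anen, \emph{On definability in dependence logic}, Journal of Logic, Language and Information \textbf{18} (2009), pp.~317--332.

\bibitem{PT}
Pultr, A. and V.~Trnkov\'a, ``Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories,'' North-Holland, 1980.

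\bibitem{Sevenster}
Sevenster, M., \emph{Model-theoretic and computational properties of modal dependence logic}, Journal of Logic and Computation \textbf{19} (2009), pp.~1157--1173.

\bibitem{Va07}
V\"a\"an\"anen, J., ``Dependence Logic,'' Cambridge University Press, 2007.

\bibitem{Va08}
V\"a\"an\"anen, J., \emph{Modal dependence logic}, in: New Perspectives on Games and Interaction, Texts in Logic and Games \textbf{4}, 2008, pp.~237--254.

\bibitem{Yang}
Yang, F., ``On Extensions and Variants of Dependence Logic,'' Ph.D. thesis, University of Helsinki, 2014.

\bibitem{YV}
Yang, F. and J.~V\"a\"an\"anen, \emph{Propositional team logics}, Annals of Pure and Applied Logic \textbf{168} (2017), pp.~1406--1441.

\end{thebibliography}

\end{document}
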